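\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Canonical Decompositions of 3--Manifolds\\ from Two Systems of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the JSJ--decomposition theorem, for both annuli and tori, in the form due to Neumann and Swarup and in the minimal form due to Jaco and Shalen. An exchange argument produces two systems of disjoint surfaces whose union determines all the non-simple pieces, with their fibrations, at once. No two fibrations need to be reconciled, so the proof uses no list of building blocks or of exceptional manifolds. It also uses no minimal surfaces.
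\end{abstract}

\section{Introduction}

This paper gives a proof of the JSJ--decomposition theorem for orientable Haken 3--manifolds with incompressible boundary. The boundary may have any genus, and we split along annuli as well as tori.

Neumann and Swarup \cite{NS} showed that the theorem can be approached by cutting along a maximal family of disjoint annuli and tori. A surface which crosses the family forces a fibration on the pieces that it passes through. Different surfaces might force different fibrations, however. They deal with this by determining the possible pieces case by case, finding those which fibre in more than one way, and treating some exceptional manifolds separately.

We avoid the question. The maximal family can be chosen so that every member which is crossed at all is crossed by a single second family of \emph{disjoint} surfaces (Proposition \ref{exchange}). The union of two such families has no triple points, so it is fibred by curves parallel to its double curves, and this one fibration extends over the non-simple pieces. Seifert fibrations and $I$--bundles are handled together. The same construction shows that a surface which can be moved off each member of a family can be moved off all of them simultaneously, a step for which \cite{NS} uses least area surfaces.

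The prerequisites are Kneser--Haken finiteness, the loop theorem and elementary cutting and pasting; they are listed in Section \ref{statement}. The proof occupies Sections \ref{pairs} and \ref{decomp}. Section \ref{special} recovers the classification of special simple pieces, which the proof does not need. Like \cite{NS}, we deal only with embedded surfaces, and so we do not prove the enclosing theorem for singular ones.

\section{Canonical surfaces and the decomposition theorem}\label{statement}

Throughout, $M$ is a compact, connected, orientable, irreducible 3--manifold with incompressible, possibly empty, boundary. Surfaces are properly embedded. An annulus or torus is \emph{essential} if it is incompressible and not boundary-parallel.

\begin{definition}
A \emph{wall} is an essential annulus, an essential torus or a boundary-parallel torus. Two walls \emph{cross} if they cannot be made disjoint by isotopy. A wall is \emph{isolated} if it crosses no wall. It is \emph{canonical} if it is essential and crosses no essential wall.

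A \emph{system} is a collection of disjoint, pairwise non-parallel walls. It is \emph{maximal} if it lies in no larger system. A \emph{W--system} is a system of canonical walls which is maximal among such systems.
\end{definition}

The \emph{pieces} of a system are the components of $M$ split along it. The boundary of a piece $X$ consists of a part $\partial_0X$ coming from $\partial M$ and the \emph{frontier} $\partial_1X$ coming from the system.

\begin{definition}
A piece $X$ is \emph{simple} if every essential annulus or torus of $M$ lying in $X$ is parallel in $X$ to a component of $\partial_1X$. It is \emph{fibred} if it has a Seifert fibration in which $\partial_0X$ and $\partial_1X$ are unions of fibres, or is an $I$--bundle with $\partial_0X$ as its $\partial I$--bundle. A surface in a fibred piece is \emph{vertical} if it is a union of regular fibres.

A member $A$ of a system $\cS$ is \emph{matched} if the piece of $\cS-\{A\}$ containing $A$ can be fibred with $A$ vertical. Equivalently, the pieces of $\cS$ next to $A$ have fibrations which agree along $A$.
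\end{definition}

\begin{theorem}\label{main}
$M$ has a W--system $\cW$. Let $\cJ$ be obtained from $\cW$ by discarding the annuli which meet a torus component of $\partial M$.
\begin{enumerate}
\item Every system of essential walls can be isotoped off $\cW$, and $\cW$ is unique up to isotopy.
\item Every piece of $\cW$, and every piece of $\cJ$, is simple or fibred.
\item A member of $\cW$ lies in $\cJ$ if and only if it is isolated, and if and only if it is not matched.
\item Every non-empty system whose pieces are all simple or fibred contains $\cJ$ up to isotopy.
\end{enumerate}
Consequently, among systems whose pieces are all simple or fibred there is, up to isotopy, exactly one minimal system. It is empty if $M$ is fibred, and it is $\cJ$ otherwise.
\end{theorem}

By (3), $\cJ$ is the JSJ--system of \cite{NS}. Its definition shows that it contains no annuli when $\partial M$ consists of tori.

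We shall use the following standard facts; see \cite[Chapter 1]{Ha}, \cite[Chapter III]{Ja} and, for (F4), \cite[Section 3]{Wa}.

\begin{itemize}
\item[(F1)] The number of members of a system is bounded in terms of $M$ (Kneser--Haken).

\item[(F2)] Essential annuli are boundary-incompressible. Innermost disk and outermost arc arguments then give two consequences. First, two systems in \emph{minimal position}, that is, transverse and isotoped to have as few intersection curves as possible, meet only in essential circles and spanning arcs. Second, the double of a wall is incompressible in the double $DM$ of $M$, and so is $\pi_1$--injective by the loop theorem. In particular a spanning arc of an essential annulus is not homotopic into $\partial M$ with its ends fixed.

\item[(F3)] A compressible torus which contains a loop that is non-trivial in $M$ bounds a solid torus. A compressible annulus whose spanning arc is not homotopic into $\partial M$ cuts off a $D^2\times I$ meeting $\partial M$ in $D^2\times\partial I$. (On compressing, one sees that the only alternative is that the surface lies in a ball which meets $\partial M$ in at most a disk.)

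\item[(F4)] An incompressible annulus in a solid torus is boundary-parallel. If $F$ is an annulus or torus, an incompressible annulus or torus in $F\times I$ with boundary in $F\times0$ is parallel to a subsurface of $F\times 0$. Hence there is no wall in a ball, in a solid torus in the interior of $M$, or in the product cut off by a boundary-parallel annulus. A collar of a boundary torus contains no essential wall. A wall lying between two parallel walls is parallel to both.
\end{itemize}

The last sentence of (F4) shows that \emph{the pieces of a maximal system are simple}. It also gives:

\begin{itemize}
\item[(F5)] If $\cS$ and $\cS'$ are disjoint systems and each member of $\cS$ is parallel to a member of $\cS'$, then the product regions are disjoint, so $\cS$ is isotopic to a subsystem of $\cS'$.
\end{itemize}

\section{Properties of a pair of systems}\label{pairs}

All the fibrations in Theorem \ref{main}(2) come from the following lemma.

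\begin{lemma}\label{fibre}
Let $\cA$ be a maximal system and $\cB$ any system, in minimal position. Let $\cA_0$ consist of the members of $\cA$ which miss $\cB$. Then each piece of $\cA_0$ which is not a piece of $\cA$ is fibred, in such a way that the members of $\cA$ inside it, and the members of $\cB$ which meet them, are vertical.
\end{lemma}

\begin{proof}
Such a piece contains a component $\Gamma$ of the union of $\cA$ and $\cB$ which has a double curve. By (F2), the double curves on any one wall of $\Gamma$ are parallel essential circles or parallel spanning arcs, so they are fibres of a fibration of that wall. As $\Gamma$ is connected, the fibres are all circles or all arcs. Walls are two-sided, so near a double curve $\Gamma$ is the product of that curve with a cross. The fibration therefore extends to a thin regular neighbourhood $K$ of $\Gamma$. No fibre is a null-homotopic circle or an arc homotopic into $\partial M$.

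Each component $G$ of the frontier of $K$ is a vertical annulus or torus which misses $\cA$ and $\cB$. We find a region $R_G$ beyond it over which the fibration extends.

Suppose $G$ is not a wall. If the fibres are arcs, then $G$ is compressible and cuts off $R_G=D^2\times I$, by (F3). If they are circles, then $G$ is a boundary-parallel annulus cutting off a product $R_G$, or a torus bounding a solid torus $R_G$ whose meridian is not a fibre. In each case the fibration of $G$ extends over $R_G$. By (F4), $R_G$ contains no wall, so it misses $\cA$ and lies on the side of $G$ away from $K$.

Suppose $G$ is a wall. By maximality it is parallel to some $A\in\cA$, and by (F4) the product $R_G$ between them contains no other member of $\cA$. Sliding $A$ across $R_G$ would remove its intersections with $\cB$, so $A\in\cA_0$ by minimality. Thus $R_G$ does not contain $\Gamma$, and again it lies on the side away from $K$. The fibration extends over this product.

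The union of $K$ and the regions $R_G$ is the whole of the given piece.
\end{proof}

Next we describe how to see crossings in the base $B$ of a fibred piece $Y$. In the Seifert case the images of the singular fibres are called \emph{cone points}, and the components of the image of $\partial_0Y$ are called \emph{mirrors}. The base of an $I$--bundle has neither. A subsurface is \emph{plain} if it has no cone points. A \emph{curve} in $B$ is a two-sided simple closed curve, or a simple arc with both ends on mirrors, which avoids the cone points. Vertical annuli and tori in $(Y,\partial_0Y)$ are exactly the preimages of curves.

A \emph{bigon} of transverse curves $a$ and $t$ is a plain disk which an arc of $t$ cuts off from $B$ split along $a$, and the rest of whose boundary is one segment of $a$, possibly followed by one segment of a mirror.

\begin{lemma}\label{criterion}
In a fibred piece $Y$, let $A$ be a vertical wall and $T$ a vertical annulus or torus. Suppose their curves $a$ and $t$ are transverse, meet, and have no bigon. Then $T$ is a wall, and it crosses $A$.
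\end{lemma}

\begin{proof}
Double everything along $\partial M$. Interval fibres double to circles, so each component of $DY$ is Seifert fibred. Its base is $B$ doubled along the mirrors, or $B$ itself if there are none, and $a,t$ give rise to closed 1--manifolds $a^*,t^*$ in this base.

These have no bigon either. Otherwise take an innermost one, $\Delta$. It must meet the mirrors, and it does so in arcs. One of the outermost disks that these arcs cut from $\Delta$ contains at most one corner of $\Delta$. If it contains one, it is a bigon of $a$ and $t$. If it contains none, its boundary includes the whole of $a$ or of $t$, which then misses the other curve.

Let $F\subset DM$ be the double of the union of $A$ and the walls bounding $Y$. Let $T^*$ be a component of $DT$, and let $\gamma$ be a loop on this torus which meets each of its fibres once. Then $F$ cuts $\gamma$ into arcs, and none of them is homotopic into $F$, with ends fixed, in $DM$ split along $F$. For if one were, its projection would be homotopic into $a^*$ in the orbifold sense, and so would cut off a bigon. (Such an arc separates, by mod 2 homology. The orbifold group is then the free product of the groups of its two sides, whose boundary elements $g_1,g_2$ satisfy $g_1=(g_1g_2)^k$. So $g_1$ or $g_2$ is trivial, and that side is a plain disk.)

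Now $F$ is $\pi_1$--injective by (F2). In the tree dual to its preimage in the universal cover, a lift of $\gamma$ therefore traces a line without backtracking. This line is the axis of $\gamma$, and it contains edges dual to $DA$. Hence
\begin{equation}\label{axis}
\text{no non-zero power of $\gamma$ can be homotoped off $DA$.}
\end{equation}
The fibre $h$ of $T^*$ is homotopic to an essential loop on $DA$, so it has infinite order and can be homotoped off $DA$. By \eqref{axis} there is no non-trivial relation $\gamma^nh^m=1$. Thus $T^*$ is $\pi_1$--injective, so $T$ is neither compressible nor a boundary-parallel annulus. Finally, an isotopy of $T$ off $A$ would double to contradict \eqref{axis}.
\end{proof}

\begin{corollary}\label{atonce}
In the situation of Lemma \ref{fibre}, members of $\cA$ and $\cB$ meet only if they cross. Hence, if no member of one system crosses a member of another, the two systems can be made disjoint by isotopy.
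\end{corollary}

\begin{proof}
Two members which meet are vertical in a fibred piece, by Lemma \ref{fibre}. If they do not cross, their curves have a bigon, by Lemma \ref{criterion}. The part of $M$ over a bigon contains no wall, by (F4). So we may pass to a bigon which is innermost among those formed by curves of $\cA$ and of $\cB$, and pushing across it reduces the intersection. This contradicts minimality. For the second statement, enlarge one of the systems to a maximal system.
\end{proof}

\begin{lemma}\label{flip}
Let $A$ be a matched member of a system $\cS$, vertical in the fibred piece $Y$ of $\cS-\{A\}$. Then some vertical wall in $Y$ crosses $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{criterion} we need a curve $t$ which meets the curve $a$ of $A$ and has no bigon with it. A one-sided closed $t$ will do as well, since we can replace it by the boundary of a neighbourhood. If $a$ does not separate $B$, take a closed $t$ which meets it once.

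Otherwise we choose an arc in each side $B'$ of $a$. If $B'$ has a mirror disjoint from $a$, choose an arc from $a$ to that mirror. Suppose it has none. Recall that $A$ is a wall and is not parallel to the frontier of $Y$. So $B'$ is not a plain disk, and if $a$ is closed then $B'$ is not a plain annulus or a disk with one cone point either. Hence $B'$ contains an arc from $a$ to $a$ which cuts off no bigon: take a non-separating arc if $B'$ is not planar, and otherwise an arc around a single cone point or a single other boundary circle.

Join the arcs from the two sides along $a$ to form $t$. If exactly one of them ends on a mirror, use two parallel copies of that one.
\end{proof}

We can now make the choice that removes the need to compare fibrations.

\begin{proposition}\label{exchange}
There are a maximal system $\cA$ and a system $\cB$ such that every non-isolated member of $\cA$ crosses a member of $\cB$.
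\end{proposition}

\begin{proof}
By (F1) we can choose systems $\cA$ and $\cB$ so that the number of members of $\cA$ which cross a member of $\cB$ is as large as possible. Enlarging $\cA$, we may take it to be maximal.

Suppose that $A\in\cA$ crosses some wall $T$ but no member of $\cB$. Lemma \ref{fibre}, applied to $\cA$ and $\{T\}$, shows that $A$ is matched in $\cA$. By Lemma \ref{flip} there is a wall $A'$ which crosses $A$ and misses the rest of $\cA$. Since it crosses $A$, it is not isotopic to any member of $\cA$ or $\cB$.

If $A'$ crosses a member of $\cB$, replace $A$ by $A'$ in $\cA$. If it does not, isotope it off $\cB$ by Corollary \ref{atonce} and add it to $\cB$. Either move increases our number, which is a contradiction.
\end{proof}

\section{The W--decomposition and the JSJ--decomposition}\label{decomp}

We need one familiar fact about fibred pieces, and include its proof.

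\begin{lemma}\label{vertical}
Let $Y$ be a fibred piece with non-empty frontier. Any finite collection of disjoint walls in $Y$ can be made vertical by an isotopy of $(Y,\partial_0Y)$ fixing the frontier.
\end{lemma}

\begin{proof}
It is enough to treat one wall $S$, since we can then split along it and continue. Cut the base into disks with at most one cone point each, using disjoint arcs which start on the image of the frontier. Let $Q$ be the preimage of these arcs, a union of annuli or of squares, and isotope $S$ to minimise $S\cap Q$. The usual moves eliminate trivial circles on $Q$, and arcs with both ends on one component of $Q\cap\partial M$. (The balls used in these moves contain no wall, so they lie in $Y$.) As $S$ misses the frontier, the remaining intersection curves can be made into fibres. They are essential on $S$, since the regular fibres of $Y$ are isotopic to those on its frontier.

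If $Y$ is an $I$--bundle, $Q$ cuts it into copies of $D^2\times I$ and cuts $S$ into disks. Each disk is bounded by two fibres and an arc in each end of $D^2\times I$, so it can be made vertical keeping the two fibres fixed.

If $Y$ is Seifert fibred, $Q$ cuts it into fibred solid tori and cuts $S$ into incompressible annuli. The solid tori meet $\partial M$ in vertical annuli, so we may assume that $\partial S$ also consists of fibres. By (F4), each annulus of $S$ is parallel to a vertical annulus in the boundary of its solid torus, so it can be made vertical keeping its boundary fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and uniqueness of $\cW$.} A W--system exists by (F1). By Corollary \ref{atonce}, any system of essential walls can be isotoped off it. If two W--systems are disjoint, then by maximality each member of either is parallel to a member of the other, so they are isotopic by (F5). This proves (1).

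\smallskip
\emph{The isolated members of $\cW$.} Let $U$ be a torus component of $\partial M$. A wall which misses $U$ misses a torus parallel to $U$. An essential annulus which meets $U$ crosses that torus, since otherwise it would lie in a collar of $U$, contrary to (F4). So $\cJ$ consists exactly of the isolated members of $\cW$.

\smallskip
\emph{The pieces of $\cJ$.} Take $\cA$ and $\cB$ as in Proposition \ref{exchange}, in minimal position. By Corollary \ref{atonce}, $\cA_0$ consists exactly of the isolated members of $\cA$. Let $\cI$ be the set of essential members of $\cA_0$. We can make $\cJ$ disjoint from $\cA$, and then each member of $\cJ$ is parallel to a member of $\cI$, by maximality of $\cA$. We can also make $\cI$ disjoint from $\cW$, and then each member of $\cI$ is parallel to a member of $\cJ$, by maximality of $\cW$. By (F5) we may therefore assume that $\cI=\cJ$.

The pieces of $\cJ$ are thus pieces of $\cA_0$ with collars attached along isolated boundary-parallel tori. A fibration extends over such collars. A simple piece remains simple, because no essential annulus ends on the corresponding boundary tori. Lemma \ref{fibre} now shows that each piece of $\cJ$ either is simple, or is fibred and contains two vertical walls which cross.

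\smallskip
\emph{The pieces of $\cW$.} A piece $Y$ of $\cJ$ which contains members of $\cW-\cJ$ is not simple, so it is fibred as just described. If $Y$ has non-empty frontier, Lemma \ref{vertical} makes these members vertical. Otherwise $Y=M$. Since boundary-parallel tori do not cross each other, $M$ then contains an essential vertical wall $V$. We isotope $\cW$ off $V$ and apply Lemma \ref{vertical} to the pieces of $\{V\}$, with the same result.

Hence the pieces of $\cW$ in $Y$ are fibred, which completes (2), and the members of $\cW-\cJ$ are matched. Conversely a matched member of $\cW$ is not isolated, by Lemma \ref{flip}. This completes (3).

\smallskip
\emph{Minimality.} Let $\cS$ be a non-empty system with simple or fibred pieces, and make $\cJ$ disjoint from it by Corollary \ref{atonce}. Suppose some $S\in\cJ$ is parallel to no member of $\cS$. The piece of $\cS$ containing $S$ is then not simple, so it is fibred. By Lemma \ref{vertical}, $S$ is matched in $\cS\cup\{S\}$. By Lemma \ref{flip} it is not isolated, a contradiction. Now (4) follows from (F5).

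The last assertion of the theorem follows from (2) and (4), since $\cJ$ is empty when $M$ is simple.
\end{proof}

If $M$ is fibred and contains a vertical wall $V$, then $\cJ$ is empty too: it lies in $\{V\}$ by (4), and $V$ is not isolated by Lemma \ref{flip}. The word ``non-empty'' in (4) is nevertheless needed. A torus bundle over the circle with holonomy of order 3, 4 or 6 is Seifert fibred. Its holonomy preserves no slope, so the fibre torus is not matched, and hence is isolated by Lemma \ref{fibre}.

\section{Special simple pieces}\label{special}

Following \cite{NS}, call a simple piece $X$ of $\cW$ \emph{special} if it contains an incompressible annulus $P$ which has its boundary in $\partial_1X$ and is not parallel into $\partial_1X$. The next statement gives the remaining half of \cite[Proposition 3.2]{NS}; the bases in (a)--(c) are among those of Figure 1 of that paper.

\begin{proposition}
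A special simple piece $X$ is Seifert fibred, and its base $B$ is one of the following:
\begin{itemize}
\item[(a)] a plain disk with three mirrors;
\item[(b)] a plain annulus or a disk with one cone point, with a single mirror, which is an arc;
\item[(c)] a plain M\"obius band, or a planar surface with a total of three boundary circles and cone points, without mirrors;
\item[(d)] a plain annulus without mirrors. Then $X=T^2\times I$, and $M$ is a torus bundle over the circle whose holonomy has trace different from $\pm2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be a regular neighbourhood in $X$ of the union of $P$ and the frontier components which it meets. It is fibred by circles. As $X$ is simple, each component of the frontier of $K$ in $X$ cuts off a solid torus, or a product between itself and $\partial_0X$ or $\partial_1X$. By (F4) this region does not contain $K$: either it contains no essential wall, or it is a collar of a frontier component, in which $P$ would be parallel into $\partial_1X$. So the fibration extends over $X$, as in Lemma \ref{fibre}.

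Every vertical annulus or torus in $(X,\partial_0X)$ likewise cuts off a solid torus or a product. Hence every closed curve in $B$ cuts off a plain annulus or a disk with at most one cone point, and every arc between mirrors cuts off a plain disk containing at most one frontier arc. Recall also that the frontier of $X$ is non-empty and essential.

Suppose there are no mirrors. If $B$ contains a M\"obius band, its complement must be a plain annulus. Otherwise $B$ is planar, with a total of at most three boundary circles and cone points. This gives (c) or (d).

Suppose there are mirrors. All arcs between mirrors separate, so $B$ is planar and the mirrors lie on one boundary circle. Let $n$ be the number of frontier arcs on this circle, and let $k$ be the number of cone points and other boundary circles. The condition on arcs gives either $k=1$ and $n\le1$, or $k=0$ and $n\le3$. The condition on the frontier leaves $(k,n)=(1,1)$, $(0,3)$ or $(0,2)$. The first two are (b) and (a).

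In the third case, and in case (d), $X$ is a product. Its two frontier components come from one $S\in\cW$, so $M$ is a bundle over the circle with fibre $S$. If $S$ is an annulus, the holonomy preserves a fibration of $S$ by spanning arcs, up to isotopy. If $S$ is a torus and the trace is $\pm2$, it preserves a fibration by circles. Lemma \ref{flip} then gives a wall crossing $S$ which is respectively an annulus, or a torus in a closed manifold. This wall is essential, so $S$ is not canonical, a contradiction.
\end{proof}

\section{Bibliographical Remarks}

The decomposition theorem is due to Jaco and Shalen \cite{JS} and Johannson \cite{Jo}, following an outline by Waldhausen. The closest earlier proof to this one is that of Neumann and Swarup \cite{NS}. From it we have taken canonical surfaces, W--systems, matched annuli, and the plan of studying how a surface crosses a maximal system. Costantino \cite{Co} gave another proof of their result by extending an argument of Matveev for closed manifolds; see also \cite[Section 6.4]{Ma}. Hatcher's proof \cite{Ha} treats tori only. It uses the classification of essential surfaces in Seifert manifolds and a uniqueness statement for fibrations, with a list of exceptions.

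Admitting boundary-parallel tori as test surfaces is an idea we recall from Matveev's ``rough'' annuli and tori \cite{Ma}. Scott and Swarup \cite{SS1} single out the same system $\cJ$ by testing against singular annuli and tori. Matched annuli are listed by pictures in \cite[Lemma 3.4]{NS}, and that list is corrected in \cite{SS2} and \cite{RSS}. We do not reproduce it. Theorem \ref{main}(3) identifies them instead as the canonical annuli which meet a boundary torus.

Fibring a neighbourhood of intersecting annuli and tori and filling in the complement, as in Lemma \ref{fibre}, is a classical device, and the view of the characteristic submanifold as such a neighbourhood is the theme of \cite{SS2}. In group theory, neighbourhoods of two splittings were introduced by Fujiwara and Papasoglu \cite{FP}, and Guirardel and Levitt \cite{GL} describe flexible vertex groups by constructing a filling pair of splittings. Proposition \ref{exchange} is a topological counterpart of their filling pair. Lemma \ref{criterion} is a version of the bigon criterion, the two-dimensional content of Lemma \ref{flip} is well known (see \cite{GL}), and Lemma \ref{vertical} is the easy case of Waldhausen's theorem on surfaces in Seifert manifolds (see \cite{Ha}). We have not seen elsewhere the exchange argument for Proposition \ref{exchange}, its use to dispense with uniqueness of fibrations, or the deduction of Corollary \ref{atonce} from Lemma \ref{fibre}.

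\end{document}
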